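# Exponential growth of the area of the lensed past light cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the area of a section of the past light cone, with all its caustic folds counted, in a flat Friedmann universe containing Poisson-distributed compensated lenses. Ellis, Bassett and Dunsby estimated this area at last scattering to be 1.1 to 3 times the background value, and possibly more. Using the multiple-plane lens equations to all orders, we prove that the mean area grows exponentially with distance, at a rate of the order of the cube root of the lens density. For opaque stars of comoving density $n$ and limb deflection $\alpha$, the mean area factor at comoving distance $L\gg1/\lambda$ is $\frac23(\lambda L)^{-2}e^{\lambda L}$, where $\lambda^3=2\pi n\alpha^2$. We give explicit error bounds, and prove that the area on a single sky is close to this mean. For unclustered solar-type stars at the cosmic stellar density, the factor passes 3 within 8 Mpc and is about $10^{893}$ at redshift 1. The excess is carried by extremely faint images and is consistent with flux conservation.

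*Subject headings: cosmology – gravitational lensing – caustics*

## 1 Introduction

Area distance converts a solid angle at the observer into an area on the past light cone. In a Friedmann–Lemaître (FL) universe it depends only on redshift. In a lumpy universe the cone develops caustics and folds over itself, and a section of it then has two areas: a signed one, in which sheets of odd parity count negatively, and a total one, in which every sheet counts positively.

Weinberg [1] argued from photon conservation that lensing leaves the mean flux of sources unchanged. Ellis, Bassett and Dunsby [2] (EBD) pointed out that this presupposes the FL area. They argued that caustics increase the total area by a factor $\langle\beta\rangle$ which survives averaging over the sky. Drawing on the ray statistics of Holz and Wald [3], they estimated $\langle\beta\rangle$ at last scattering to lie between 1.1 and 3, allowing that it could be greater. They also proposed that a Dyer–Roeder distance would describe it. Single compensated lenses were treated in [4].

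Later work has dealt with other averages. The signed area is conserved [5], and so is the summed magnification [6]. Kaiser and Peacock [7] found that the area changes by about one part in $10^6$ when the folds are not counted. Breton and Fleury [8] supported this by ray tracing, also setting multiple imaging aside; for objections see [9].

The total area factor is the mean number of images of a source. For a single plane of stars the mean number of positive-parity images is known [10, 11], and specially arranged lenses in several planes can have very many images [12]. To our knowledge, the total area behind a random three-dimensional distribution of lenses has not been determined.

This paper determines it. The cone does not merely gain a fixed area from each lens, because each new sheet is lensed again by the matter behind it. Section 2 shows that the resulting growth is exponential for every population of transparent compensated lenses, however weak. Section 3 relates this to the conservation arguments. Section 4 finds the exponent and the prefactor for stars, both in the mean and on a single sky. All the results concern the small-angle lens equations with independently placed lenses.

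## 2 Why caustics make the area grow exponentially

Let $\chi$ be comoving distance in a flat FL background. Let $x(\chi,\theta)\in\mathbb R^2$ be the transverse comoving position of the ray with $x(0)=0$ and $x'(0)=\theta$. In the multiple-plane lens equations [13] the ray is straight between lenses, and at a lens centred on $(\chi_i,\xi_i)$

$$x'\to x'-\nabla\psi_i(b),\qquad b=x(\chi_i)-\xi_i. \tag{1}$$

The centres form a Poisson process of comoving density $n(\chi)$. The potentials are independent, with a rotationally invariant distribution which may depend on $\chi$. They are $C^1$ and piecewise smooth, with uniformly bounded second derivatives. Each lens is compensated, as EBD require: $\psi=0$ for $|b|\ge D$. A lens may have an opaque core, and rays that hit it are discarded.

Put $A=\partial x/\partial\theta$ and $J=\det A$. For a patch of sky $\Omega$, the total comoving area at $\chi=L$ and the area factor are

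$$Z=\int_{\Omega,\ \rm unabsorbed}|J(L,\theta)|\,d^2\theta,\qquad \langle\beta\rangle=\frac{Z}{|\Omega|L^2}. \tag{2}$$

By the area formula, $Z$ is also the number of images of a point integrated over the source plane. We write $E$ for the ensemble mean and $\bar\beta=E\langle\beta\rangle$.

### 2.1 Rays and beams

The position of a ray at $\chi$ depends only on lenses at smaller $\chi$. The lenses further on are independent of these, and their distribution is invariant under transverse translations. The encounters along a given ray therefore form exactly a Poisson process. Its rate per unit $\chi$ is $d\nu=n\,d^2b$ on $|b|<D$, times the distribution of $\psi$. The total rate is $\nu_0=\pi nD^2$.

Write the tidal matrix of an encounter as $T=\nabla\nabla\psi=\kappa I+\gamma$. We identify trace-free symmetric matrices with 2-vectors, so that $\det T=\kappa^2-|\gamma|^2$. Between encounters $A''=0$, and at an encounter $A'\to A'-TA$. Define $K=\det A'$ and $A'\,{\rm adj}A=pI+s$, with $s$ trace-free. The adjugate is linear on $2\times2$ matrices, so

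$$J'=2p,\qquad p'=K,\qquad s'=0,\qquad K'=0 \tag{3}$$

between encounters. At an encounter $J$ is continuous and

$$p\to p-\kappa J,\qquad s\to s-\gamma J,\qquad K\to K-2\kappa p+2\gamma\cdot s+J\det T. \tag{4}$$

Initially $J=p=s=0$ and $K=1$. These equations are linear and hold through caustics. We shall need the following integrals over non-absorbing encounters:

$$a=\int|\kappa|\,d\nu,\quad g=\int|\gamma|\,d\nu,\quad \sigma=\int|\det T|\,d\nu,\quad C=\int\kappa^2d\nu. \tag{5}$$

### 2.2 Addition of areas with weights

Averaging (3) and (4) gives the signed area, but no closed equation for $E|J|$. To get round this, give each encounter a complex weight $w$. We require that $|w|\le1$, that $w$ be rotationally invariant, and that $w=0$ for absorption. Let $W$ be the product of the weights along the ray, and put

$$d=\int(1-w)\,d\nu,\qquad a_w=\int w\kappa\,d\nu,\qquad \sigma_w=\int w\det T\,d\nu .$$

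Each encounter is independent of the incoming beam, and $\int w\gamma\,d\nu=0$. Hence $E[W(J,p,K)]=e^{-\int_0^\chi d}\,(Y_1,Y_2,Y_3)$, where

$$Y_1'=2Y_2,\qquad Y_2'=Y_3-a_wY_1,\qquad Y_3'=-2a_wY_2+\sigma_wY_1, \tag{6}$$

and $Y(0)=(0,0,1)$. Since $|W|\le1$, every choice of weight gives

$$L^2\bar\beta\ \ge\ \exp\Big(-{\rm Re}\int_0^Ld\;d\chi\Big)\,|Y_1(L)|. \tag{7}$$

Third-order equations for the mean beam area go back to Kantowski [14]; see also [15]. The weights are what allow such an equation to follow changes of parity, and so to bound the total area.

### 2.3 The cube-root law

Let the lenses be transparent and not identically zero, with statistics independent of $\chi$. Let $h_-$ and $h_+$ be the lower and upper limits of $L^{-1}\ln\bar\beta$ as $L\to\infty$.

**Result 1.** *For every $0<t\le1$,*

$$\max\Big\{\tfrac12(2\sigma t)^{1/3},\ (\tfrac23at)^{1/2}\Big\}-\nu_0t^2\ \le\ h_-\ \le\ h_+\ \le\ 3C^{1/3}. \tag{8}$$

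*Consequently, for a fixed distribution of potentials there are constants $c_1,c_2>0$ such that $c_1n^{1/3}\le h_-\le h_+\le c_2n^{1/3}$ for all $n>0$.*

Compensation and integration by parts give

$$\int\kappa\,d\nu=\int\det T\,d\nu=0. \tag{9}$$

Also $a>0$, because a harmonic function of compact support vanishes. The range of $\nabla\psi$ contains a disc, because $\psi-v\cdot b$ has an interior extremum for all small $v$; thus $\sigma>0$.

For the lower bound take $w=\sqrt{1-t^2}\pm it$. The sign is either that of $\det T$ or that of $\kappa$, taken positive at zero. Then ${\rm Re}\,d\le\nu_0t^2$, and by (9) both $a_w$ and $\sigma_w$ are purely imaginary. The first choice gives $|\sigma_w|=\sigma t$, and the second gives $|a_w|=at$.

The Laplace transform of $Y_1$ is $2/(z^3+4a_wz-2\sigma_w)$. Its poles satisfy

$$\sum z_j=0,\qquad \sum z_j^2=-8a_w,\qquad \prod z_j=2\sigma_w .$$

Put $X=\sum({\rm Re}\,z_j)^2$. As $\sum z_j^2$ is imaginary, $\sum|z_j|^2=2X$. Therefore $X\ge4|a_w|$, and the inequality of arithmetic and geometric means gives $X\ge\frac32|2\sigma_w|^{2/3}$. The real parts sum to zero, so the largest of them, $r$, is at least $\sqrt{X/6}$. If only one root has real part $r$, then $|Y_1|\sim{\rm const}\cdot e^{rL}$ with a non-zero constant, and (7) gives the lower bound.

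Otherwise the roots are $r+i(\tau\pm\upsilon)$ and $-2(r+i\tau)$, with $\tau,\upsilon$ real. Requiring $\sum z_j^2$ and $\prod z_j$ to be imaginary gives $\tau^2=2r^2/3$ and $\upsilon^2=r^2$. This fixes $|a_w|^3/|\sigma_w|^2$ at one finite positive value. That ratio is proportional to $t$, so each choice of sign has at most one exceptional $t$. The bound extends to it by continuity.

For the upper bound fix $\omega>0$ and put $V=(J,\sqrt2p/\omega,\sqrt2s/\omega,K/\omega^2)$. Equation (3) gives $|V|'\le\omega|V|$. Let $U$ be the part of the jump in $V$ that is linear in $T$. Then

$$\int U\,d\nu=0,\qquad |U|^2\le2(\kappa^2+|\gamma|^2)|V|^2/\omega^2 .$$

The rest of the jump has length at most $(\kappa^2+|\gamma|^2)|V|/\omega^2$. By (9), $\int|\gamma|^2d\nu=C$. Using $|V+U|\le|V|+(V\cdot U+\frac12|U|^2)/|V|$, we find

$$(E|V|)'\le(\omega+4C/\omega^2)\,E|V| .$$

The choice $\omega=2C^{1/3}$ completes (8).

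Finally, $a$, $\sigma$, $C$ and $\nu_0$ are all proportional to $n$. Fix units and a sufficiently small $t_0$. For $n\le1$ use the first lower bound with $t=t_0$, and for $n\ge1$ use the second with $t=t_0n^{-1/3}$. Each gives a positive multiple of $n^{1/3}$, which proves the last assertion.

Exponential separation of neighbouring rays under random curvature is a known effect [16]. Equation (8) concerns the area, and holds from dense weak lensing through to dilute strong lensing.

## 3 Relation to the conservation arguments

For transparent lenses take $w=1$. By (9), $d=a_w=\sigma_w=0$, so (6) gives $EJ=L^2$ exactly. This is the conservation of signed area [3, 5]. It follows that

$$\bar\beta=1+2E\max(-J,0)/L^2 .$$

Thus the sheets of even and odd parity both have exponentially large area, and their difference is the FL area.

Photon conservation is also unaffected. Each sheet contributes flux in proportion to $1/|J|$, and this cancels the factor $|J|$ on integrating over the source plane [6]. The small correction found in [7] refers to the outer surface, and arises from tilts and changes of path length which (1) omits. None of these arguments limits the total area (2).

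## 4 The past light cone behind stars

We model a star as an opaque disc of comoving radius $R$, which is $1+z$ times its physical radius. A ray with impact parameter $b>R$ is bent towards the centre by

$$\hat\alpha(b)=\mu f(b)/b,\qquad \mu=\alpha R. \tag{10}$$

Here $\alpha$ is the deflection at the limb. The compensation is described by $f$, which is non-increasing from $f(R)=1$ to $f(D)=0$. Outside the star

$$\kappa=\frac{\mu f'}{2b},\qquad |\gamma|=\frac{\mu f}{b^2}-\frac{\mu f'}{2b},\qquad \det T=\frac{\hat\alpha\hat\alpha'}{b}\le0,$$

so that

$$\sigma=\pi n\alpha^2,\qquad a=\pi n\mu,\qquad g\le a\,[1+2\ln(D/R)]. \tag{11}$$

### 4.1 The mean area

The quantities in (11) may depend on $\chi$. Let all the stars lie in $[0,L_*]$, with $L_*\le L$, and let $\bar a,\bar g$ be upper bounds for $a,g$. Define $y$ by

$$y'''=2\pi n\alpha^2\,y,\qquad y(0)=y'(0)=0,\quad y''(0)=2. \tag{12}$$

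Let $\ell$ be any length such that $y\le\ell y'$ and $y'\le\ell y''$ on $[0,L_*]$. Since $y'$ and $y''$ are non-decreasing, $y\le\chi y'$ and $y'\le\chi y''$, so $\ell=L_*$ is always allowed.

**Result 2.** *We have*

$$e^{-6\bar a\ell L_*}\ \le\ \frac{L^2\bar\beta}{y(L)}\ \le\ e^{(2\bar a\ell+4\bar g^2\ell^3)L_*}. \tag{13}$$

*The lower bound assumes that, at each $\chi$, the radius $r=\sqrt{\mu\ell}$ satisfies $r\ge\sqrt2R$ and $f(r)\ge\frac12$.*

The assumption says that the Einstein radius for the distance $\ell$ lies outside the star and well inside the compensating region.

For the upper bound, apply the triangle inequality to (3) and (4). By Gronwall's inequality, the means of $|J|,|p|,|s|,|K|$, with absorbed rays counted as zero, are bounded by any supersolution of

$$F_1'=2F_2,\quad F_2'=F_4+\bar aF_1,\quad F_3'=\bar gF_1,\quad F_4'=2\bar aF_2+2\bar gF_3+\sigma F_1$$

starting from $(0,0,0,1)$. Try $F=e^{\eta\chi}(y,\,y'/2,\,\bar g\ell y,\,y''/2)$. The first and third conditions hold for any $\eta\ge0$. The second and fourth hold if

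$$\eta y'\ge2\bar ay,\qquad \eta y''\ge2\bar ay'+4\bar g^2\ell y .$$

Both are satisfied on $[0,L_*]$ by $\eta=2\bar a\ell+4\bar g^2\ell^3$.

For the lower bound, take $w=0$ for $b\le R$, $w=-1$ for $R<b<r$, and $w=1$ for $b\ge r$. Then

$$d\le2\pi nr^2\le2\bar a\ell,\qquad a_w=\pi n\mu\,[1-2f(r)]\le0,\qquad \sigma_w=\sigma-2\pi n\hat\alpha(r)^2 .$$

As $\hat\alpha(r)\le\mu/r$, we have $\sigma_w\ge0$ and $\sigma-\sigma_w\le2\bar a/\ell$. All the coefficients in (6) are thus non-negative. Since $y\le\ell^2y''$, the vector $e^{-4\bar a\ell\chi}(y,y'/2,y''/2)$ is a subsolution, and so lies below $Y$ on $[0,L_*]$. The damping in (7) costs at most a further factor $e^{-2\bar a\ell L_*}$.

Beyond $L_*$ the free propagation (3) preserves both sets of componentwise bounds. This proves (13).

Now let $n$ and $\alpha$ be constant and $L_*=L$. From here on $R$ denotes the largest comoving stellar radius, and we suppose $\ln(D/R)\ge1$. Put

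$$\lambda=(2\pi n\alpha^2)^{1/3},\qquad \Lambda=\lambda L,\qquad \epsilon=\lambda R/\alpha,\qquad \Gamma=1+2\ln(D/R).$$

The parameter $\epsilon$ is the focal length of a star divided by the growth length $1/\lambda$. For $j=0,1,2$ define

$$u_j(t)=e^{-t}\sum_{k\ge0}\frac{t^{3k+j}}{(3k+j)!}=\frac13\Big[1+2e^{-3t/2}\cos\Big(\frac{\sqrt3\,t}2-\frac{2\pi j}3\Big)\Big]. \tag{14}$$

Then $y=2\lambda^{-2}e^{t}u_2(t)$ with $t=\lambda\chi$, while $\lambda y/y'=u_2/u_1$ and $\lambda y'/y''=u_1/u_0$. These ratios are at most $t$, and by (14) they are below 2 for $t\ge2$. We may therefore take $\ell=2/\lambda$. With $\bar a=\lambda^2\epsilon/2$ and $\bar g=\Gamma\bar a$, (13) becomes

$$\boxed{\ \bar\beta=\frac{2u_2(\Lambda)}{\Lambda^2}\,e^{\Lambda+\vartheta},\qquad -6\epsilon\Lambda\le\vartheta\le\vartheta_+\equiv(2\epsilon+8\epsilon^2\Gamma^2)\Lambda.\ } \tag{15}$$

For large $\Lambda$ the prefactor is $2/(3\Lambda^2)$.

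### 4.2 The area on a single sky

An exponentially large mean might come from rare arrangements of stars. Rare configurations do dominate the analogous growth rate in the random Lorentz gas, which has been studied by kinetic theory [17]. We now bound the fluctuations in our problem. Put

$$\zeta=\epsilon\Big(\frac{\lambda D}{\alpha}+\sqrt{\ln(D/R)}\Big),\qquad \delta=(55\zeta+37\epsilon)\Lambda .$$

**Result 3.** *Let $n$ and $\alpha$ be constant, let $\Lambda\ge3$, and let $\Omega$ be a disc of angular radius $\Theta\ge\alpha$. Then*

$$E\left|\frac{L^2\langle\beta\rangle}{y(L)}-1\right|\ \le\ \frac\alpha\Theta+2\delta+\big(e^{\vartheta_+}-1\big). \tag{16}$$

We first count polygons with corners at the stars. We then show that their number fluctuates little, by the second-moment method used for directed polymers [18]. Finally we show that nearly every polygon has a true ray beside it, in the spirit of the shadowing of collision chains in celestial mechanics [19].

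Measure $\chi$ in units of $1/\lambda$, angles in units of $\alpha$, and transverse lengths in units of $\alpha/\lambda$. Then $\pi n=\sigma=\frac12$, $L=\Lambda$, and every star has $\mu$ and radius at most $\epsilon$. From (14),

$$u_2(t)\le\min(t^2/2,\ 0.341)\ \ \text{for all }t,\qquad 0.325\le u_j(t)\le0.341\ \ \text{for }t\ge3. \tag{17}$$

For $t\le3$ we have used the fact that the cosine in $u_2$ is negative.

We shall use the Mecke formula ([20], Theorem 4.4). It says that the mean of a sum over $k$ distinct Poisson points is $n^k$ times an integral over their positions, with the remaining points forming an independent Poisson process.

**Counting chains.** A *chain* is a polygon $P(\chi)$ from the observer, through the centres of $k\ge0$ stars at $\chi_1<\dots<\chi_k$, to a point $x_s$ of the source plane. We require that its initial slope $\theta$ lie in $\Omega$, and that its changes of slope satisfy $|v_i|<1$. Let $\Delta_i=\chi_{i+1}-\chi_i$, with $\chi_0=0$ and $\chi_{k+1}=\Lambda$. Let $Z_0$ be the number of chains integrated over $x_s$.

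The map from $(\theta,v_1,\dots,v_k)$ to $(\xi_1,\dots,\xi_k,x_s)$ is triangular, with Jacobian $\prod\Delta_i^2$. Hence

$$EZ_0=|\Omega|\sum_k\sigma^k\int\prod_{i=0}^k\Delta_i^2\;d^k\chi=|\Omega|\sum_k\frac{2\Lambda^{3k+2}}{(3k+2)!}=|\Omega|\,y(\Lambda). \tag{18}$$

Dividing by $EZ_0$ defines a probability distribution on chains, whose mean we call $E_*$. Given the $\chi_i$, the vectors $\theta,v_1,\dots,v_k$ are independent and uniform in their discs. The other stars, located relative to the polygon, form an independent Poisson process. The same integral gives, for integers $m\ge-1$,

$$E_*\sum_i\Delta_i^m=\frac{(m+2)!}{2u_2(\Lambda)}\sum_k(k+1)\frac{e^{-\Lambda}\Lambda^{3k+m+2}}{(3k+m+2)!}.$$

The ratio $(k+1)/(3k+m+2)$ is at most 1 for $m=-1$, and at most $\frac13$ for $m\ge1$. Also $k/(3k+2)\le\frac13$. With (17) this yields

$$E_*\sum\Delta_i^{-1}\le0.525\Lambda,\qquad E_*\sum(\Delta_i^3+\Delta_i^4)\le147\Lambda,\qquad E_*k\le0.35\Lambda. \tag{19}$$

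**Fluctuations of the count.** Let $G_j$ be the density, in this distribution, for a chain to have corners at $j$ specified points. Sorting pairs of chains by the stars they share, the Mecke formula gives

$$\frac{{\rm Var}\,Z_0}{(EZ_0)^2}=\sum_{j\ge1}n^{-j}\int G_j^2,$$

where the points are ordered in $\chi$. Let $t_0,\dots,t_j$ be the intervals into which they divide $[0,\Lambda]$. By (18), their $\chi$ values have density $\sigma^j\prod_{i=0}^jy(t_i)/y(\Lambda)$.

To bound the density of their transverse positions, fix the $\chi$ values of all the corners. Fix also all changes of slope except those at the first $j-1$ specified points. The map from $\theta$ and these $j-1$ vectors to the $j$ positions is triangular. The density is therefore at most $(\pi^j\Theta^2\prod_{i<j}t_i^2)^{-1}$.

Use this bound for one factor of $G_j$ and integrate the other over transverse positions. With $y=2e^tu_2$ the exponentials cancel, leaving

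$$\frac{{\rm Var}\,Z_0}{(EZ_0)^2}\le\frac1{\Theta^2}\Big(\frac{0.341}{0.325}\Big)^2\sum_{j\ge1}q^j,\qquad q=2\int_0^\infty\frac{u_2(t)^2}{t^2}\,dt .$$

Splitting the integral at $t=1$ and using (17) gives $q\le2(\frac1{12}+0.341^2)<0.4$. Thus, for every $\Lambda\ge3$,

$$E|Z_0-EZ_0|\le EZ_0/\Theta. \tag{20}$$

**From chains to rays.** If $\delta\ge1$, (16) follows from the upper bound in (15), so assume $\delta<1$. Put $\rho=\sqrt{8\zeta}$, which then exceeds $\epsilon$.

For a given chain let $r_i=2\epsilon/|v_i|$, with $r_0=r_{k+1}=0$. Let $S_i$ be the sum of $2\epsilon/b$ over the other stars between $\chi_i$ and $\chi_{i+1}$ whose transverse distance $b$ from the polygon lies between $2\rho$ and $D+\rho$. Put $H_i=S_i+(r_i+r_{i+1})/\Delta_i$. Call the chain *good* if:

(a) no other star lies within $2\rho$ of the polygon;

(b) $S_i\Delta_i\le2\rho$ and $r_i\le\rho/2$ for all $i$;

(c) $H_{i-1}+H_i<\min(|v_i|/2,\ 1-|v_i|)$ for $1\le i\le k$, and $H_0$ is less than the distance from $\theta$ to the edge of $\Omega$.

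For a good chain we seek a ray $P+e$. Take $e$ continuous and piecewise linear, with nodes at the finitely many stars within $D+\rho$ of the polygon. Require $e(0)=e(\Lambda)=0$, $|e|\le\rho$ and $|e(\chi_i)|\le r_i$. These functions form a compact convex set, which we map into itself in three steps.

First, evaluate the deflections of the other stars on the path $P+e$. By (a), their magnitudes on segment $i$ sum to at most $S_i$. Let $e_1$ vanish at all the $\chi_i$, and have these deflections as its changes of slope within each segment. On segment $i$ we have $|e_1'|\le S_i$ and $|e_1|\le S_i\Delta_i/4\le\rho/2$.

Second, let $e_2$ interpolate linearly between the values $e(\chi_i)$. The change of slope $\tilde v_i$ of $P+e_1+e_2$ at $\chi_i$ differs from $v_i$ by at most $H_{i-1}+H_i$. By (c), $|v_i|/2<|\tilde v_i|<1$. The deflection (10) decreases strictly from 1 to 0, so exactly one impact vector $b_i$ outside the star produces $\tilde v_i$. It depends continuously on $\tilde v_i$, and $|b_i|\le\epsilon/|\tilde v_i|\le r_i$.

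Third, map $e$ to $e_1$ plus the linear interpolation of the $b_i$, with zero end values. By (b) the result lies in the original set.

This map is continuous, so Brouwer's theorem gives a fixed point. There $e(\chi_i)=b_i$ and $e=e_1+e_2$, so $P+e$ solves (1). The ray is unabsorbed, starts in $\Omega$ by (c), and ends at $x_s$. It passes within $\rho/2$ of the stars of the chain, and further than $\rho$ from all others. Distinct good chains therefore give distinct images. If $Z_1$ is the number of good chains integrated over $x_s$, then

$$Z_1\le\min(Z,Z_0). \tag{21}$$

**Most chains are good.** Condition (a) fails with probability at most $4\pi n\rho^2\Lambda=16\zeta\Lambda$.

Given the chain, the Poisson sum $S_i$ has mean at most $2\epsilon D\Delta_i\le2\zeta\Delta_i$. Its variance is at most $4\epsilon^2\Delta_i\ln(D/\epsilon)\le4\zeta^2\Delta_i$. Apply Markov's inequality to $S_i^2$, and note that $r_i>\rho/2$ means $|v_i|<4\epsilon/\rho$. By (19) and $\zeta\ge\epsilon$, condition (b) fails with probability at most

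$$\frac{\zeta^2}{\rho^2}E_*\sum(\Delta_i^4+\Delta_i^3)+\frac{16\epsilon^2}{\rho^2}E_*k\le(18.4\zeta+0.7\epsilon)\Lambda .$$

For (c), write $H_{i-1}+H_i=B_i+Q_i/|v_i|$, where

$$B_i=S_{i-1}+S_i+\frac{r_{i-1}}{\Delta_{i-1}}+\frac{r_{i+1}}{\Delta_i},\qquad Q_i=2\epsilon\Big(\frac1{\Delta_{i-1}}+\frac1{\Delta_i}\Big).$$

Both are independent of $v_i$, and $|v_i|$ has density $2|v_i|$ on $[0,1]$. There are three ways to fail.

- If $|v_i|\le\frac23$, failure requires $|v_i|\le4B_i$ or $|v_i|^2\le4Q_i$. The conditional probability is at most $\frac83B_i+4Q_i$.
- If $|v_i|>\frac23$, failure requires $1-|v_i|\le B_i+\frac32Q_i$. The conditional probability is at most $2B_i+3Q_i$.
- The condition on $\theta$ fails with conditional probability at most $2B_0$, where $B_0=H_0$.

Each segment enters at most two of the $B_i$, and $r_i$ has mean at most $4\epsilon$. So $E_*\sum B_i\le(4\zeta+4.2\epsilon)\Lambda$ and $E_*\sum Q_i\le2.1\epsilon\Lambda$. Condition (c) thus fails with probability at most

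$$5E_*\sum B_i+7E_*\sum Q_i\le(20\zeta+35.7\epsilon)\Lambda .$$

The failure probabilities of (a), (b) and (c) sum to less than $\delta$, so $EZ_1\ge(1-\delta)EZ_0$. By (21) and the upper bound in (15),

$$E|Z-Z_0|\le EZ+EZ_0-2EZ_1\le\big(e^{\vartheta_+}-1+2\delta\big)EZ_0 .$$

Together with (18) and (20), this proves (16).

### 4.3 Numerical values

Take solar-type stars, with $\alpha=1.75''$, at a comoving density $n=5\times10^8\,{\rm Mpc}^{-3}$. This is roughly the present cosmic density of stellar mass. Take $D=200$ pc and $f=(D^2-b^2)/(D^2-R^2)$. Then $\lambda=0.609\,{\rm Mpc}^{-1}$. The series

$$y(L)/L^2=1+\Lambda^3/60+\Lambda^6/20160+\dots$$

passes 3 near $\Lambda=4.5$, at a distance of 7.4 Mpc.

For $L=3400$ Mpc, or $z\simeq1$, we have $\Lambda\simeq2071$, $\epsilon=3.2\times10^{-9}$ and $\zeta=6.2\times10^{-8}$. The radius $\sqrt{\mu\ell}$ is about $10^{-3}$ pc, so the assumption of Result 2 holds. Equation (15) gives

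$$\log_{10}\bar\beta\simeq893,\qquad |\vartheta|<5\times10^{-5}.$$

Here $\delta=0.0073$. For a patch of radius $1^\circ$, the right side of (16) is below $0.016$. The area on a single sky therefore differs from the formula by less than 2% on average.

If the same stars are confined to $z<1$ and the cone is continued to last scattering, $L\simeq14$ Gpc, then (13) gives $\log_{10}\bar\beta\simeq899$. The small errors quoted refer to fixed inputs. The exponent itself scales as $n^{1/3}\alpha^{2/3}$.

## 5 Observational effects

Images with magnification at least $1/N$ have $|J|\le NL^2$, so they contribute at most $N$ to $\langle\beta\rangle$. Almost all the area found above thus belongs to images far too faint to detect. It should not be used to rescale number counts or the distance to the microwave background. Three consequences follow for the estimates in [2].

First, ray samples in point-mass models cannot determine the mean total area. Let $R\to0$ at fixed mass, so that $\alpha\to\infty$ at fixed $\mu$, and suppose $f(\sqrt{\mu L})\ge\frac12$. Result 2 with $\ell=L$ gives

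$$\bar\beta\ge e^{-6\bar aL^2}\big(1+\pi n\alpha^2L^3/30\big)\to\infty .$$

The values 1.1 to 1.4 that EBD read from [3] describe the sampled beams. They omit the rare beams which carry the area.

Second, no Dyer–Roeder distance describes the total area in this model. Such a distance is at most the empty-beam distance, which does not depend on $R$, whereas $\bar\beta$ is unbounded as $R$ decreases.

Third, the area is not measured by the "distance traveled" of EBD, the length of the source-plane curve traced out by an arc on the sky. For a unit vector $\hat m$ along the arc, an encounter changes $|A'\hat m|$ by at most $(|\kappa|+|\gamma|)|A\hat m|$. The comparison argument of Section 4.1 then gives, for unabsorbed rays,

$$\frac{E|A\hat m|}{L}\le\frac{\sinh\big(L\sqrt{\bar a+\bar g}\big)}{L\sqrt{\bar a+\bar g}} .$$

In our example this is below 1.06 at $z\simeq1$. Length is governed by $\int|\gamma|\,d\nu$, which depends only logarithmically on $R$. Area is governed by $\int|\det T|\,d\nu$, which grows as $R^{-2}$.

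## 6 Conclusions

The increase of area identified by EBD survives averaging over the sky, and it compounds with distance. For every stationary Poisson population of transparent compensated lenses, the mean area grows exponentially at a rate bounded above and below by multiples of $n^{1/3}$. For stars it obeys $y'''=2\pi n\alpha^2y$ within the errors (13), and the area on a single sky follows it within (16). Behind transparent lenses the mean signed area keeps its FL value throughout.

Real stars are gathered into galaxies. Result 2 allows their density to vary along the line of sight, but we have not treated transverse clustering, and Result 3 depends on its absence. The figure $10^{893}$ therefore applies to unclustered stars. The growth rate on a single sky with realistic clustering remains to be found.
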